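\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}
\newcommand{\push}{\emph{push}\xspace}
\newcommand{\pull}{\emph{pull}\xspace}
\newcommand{\pushpull}{\emph{push\&pull}\xspace}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Robustness of Push\&Pull on Sparse and Irregular Expanders}
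\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \pushpull protocol on expanders from which an adversary has deleted edges, when each transmission succeeds with probability $q$. Daknama, Panagiotou and Reisser showed that on a dense, almost regular expander, deleting a fraction below one half of the edges at each vertex cannot delay the time at which almost all vertices are informed. They conjectured that density is not needed.

We prove this conjecture and remove almost regularity as well. On every small-set expander of conductance $n^{-o(1)}$, whatever its degrees, almost all vertices are informed within $\log_{1+2q}n+o(\log n)$ rounds, and for $q=1$ all of them are. When the degrees agree up to a constant factor, we determine the runtime of each such graph up to $o(\log n)$. It is governed by the largest eigenvalue of the matrix that gives the edge $uv$ the weight $1/d(u)+1/d(v)$. As a consequence we find, for every $q$, the exact leading constant of the worst runtime that the adversary can force on \pushpull and on \push.
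\end{abstract}

\section{Introduction}

Randomized rumour spreading is one of the simplest ways to distribute information in a network \cite{FG,Demers,Karp}. At first a single vertex of a graph $H$ knows a rumour. In each round every vertex \emph{calls} a uniformly random neighbour, and the call \emph{succeeds} with a fixed probability $q\in(0,1]$, all choices being independent. In \push a successful call carries the rumour from the caller to the callee, in \pull from the callee to the caller, and in \pushpull (\emph{pp}) in either direction. A newly informed vertex can pass the rumour on from the next round.

For a protocol $\mathcal P$ on a graph with $n$ vertices, let $T_{\mathcal P}$ be the number of rounds until all vertices are informed, and $\tilde T_{\mathcal P}$ the number of rounds until at most $n/\log n$ are uninformed. On the complete graph $K_n$, with high probability (whp),
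\begin{equation}\label{eq:Kn}
T_{pp}=\left(\frac1{\log(1+2q)}+\frac1{q-\log(1-q)}\right)\log n+o(\log n),
\end{equation}
see \cite{DK}. The first summand is the time $\tilde T_{pp}$. Throughout, a fraction with $\log(1-q)$ in its denominator is read as $0$ when $q=1$.

\paragraph{Contribution \& Related Work}
We ask how far such precise bounds survive when the network is damaged. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun \cite{PPSS} showed that \push has the same asymptotic runtime on $K_n$ as on the expanders of the next definition. Daknama, Panagiotou and Reisser \cite{DPR} extended this to all three protocols and all $q$, and began the study of adversarial deletions.

\begin{definition}
A sequence $(G_n)$ of connected graphs on $n$ vertices is an \emph{expander sequence} if the maximum and minimum degrees satisfy $d_{\max}/d_{\min}\to1$ and all adjacency eigenvalues but the largest are $o(d_{\max})$ in absolute value. A \emph{$\theta$-subgraph} of a graph $G$ is a spanning subgraph $H$ with $d_H(v)\ge\theta d_G(v)$ for all $v$.
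\end{definition}

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{DPR}}]\label{thm:DPR}
Let $(G_n)$ be an expander sequence, fix $1/2<\theta<1$, and let $H_n$ be a $\theta$-subgraph of $G_n$. Then whp the following hold on $H_n$.
\begin{enumerate}
\item $T_{pull}$ is the same as on $K_n$ up to $o(\log n)$, and $\tilde T_{push}=\log_{1+q}n+o(\log n)$.
\item If $d_{\min}(G_n)=\Omega(n)$, then $\tilde T_{pp}\le\log_{1+2q}n+o(\log n)$, and for $q=1$ also $T_{pp}\le\log_3n+o(\log n)$.
\end{enumerate}
\end{theorem}

The proof of (b) uses Szemer\'edi's regularity lemma, and it is conjectured in \cite{DPR} that the bound on $\tilde T_{pp}$ holds without the density assumption. The same paper gives examples in which deletions slow down \push, and \pushpull for $q<1$, but no matching upper bounds.

Later, Out, Rivera, Sauerwald and Sylvester \cite{ORSS} obtained sharp upper bounds for dynamic expanders. Their graphs are regular, so they do not cover the irregularity that an adversary creates. For arbitrary degrees, Chierichetti, Giakkoupis, Lattanzi and Panconesi \cite{CGLP} proved that $T_{pp}=O(\Phi^{-1}\log n)$ on graphs of conductance $\Phi$ when $q=1$, which does not give the leading constant. Cruciani, Forster and de Vos \cite{CFV} bound the order of the runtime of a variant with many calls per round on small-set vertex expanders.

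We prove the conjecture in a form that assumes nothing about the degrees, replace the upper bound by an asymptotic formula, and determine the worst case. The idea that an eigenvalue governs the growth comes from \cite{DPR}, where a matrix indexed by the parts of a regular partition plays this role. We work with a matrix indexed by the vertices, and use two new ingredients in place of the regularity lemma.
\begin{itemize}[itemsep=0pt]
\item If a vertex $v$ has weight $\sqrt{d(v)}$, then in the absence of collisions the expected informed weight grows by a factor of at least $1+2q$ per round, on every graph.
\item A variational argument turns any bounded test function with a large Rayleigh quotient into a weight that grows at every vertex of its support and is bounded above and below there. For such weights collisions are negligible.
\end{itemize}

\subsection{Results}

For vertex sets $A,B$ let $\vol(A)=\sum_{v\in A}d(v)$ and $e(A,B)=\sum_{v\in A}|N(v)\cap B|$. Put $m=\vol(V)$. The \emph{conductance} $\Phi$ is the minimum of $e(S,V\setminus S)/\vol(S)$ over all $S$ with $0<\vol(S)\le m/2$. The only other property that we need is a strong form of small-set expansion \cite{RS}.

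\begin{definition}\label{def:sse}
A sequence $(H_n)$ of graphs on $n$ vertices, none of them isolated, is a \emph{small-set expander} if for every $\eta>0$ there is $\gamma(\eta)>0$ such that, for all large $n$,
\[
e(S,S)\le\eta\vol(S)\qquad\text{whenever }\vol(S)\le\gamma(\eta)m.
\]
\end{definition}

Our main result says that for $q=1$ no such graph is slower than $K_n$, unless it has a polynomially narrow bottleneck. Unless stated otherwise, all results hold uniformly in the initially informed vertex.

\begin{theorem}\label{thm:main}
Let $(H_n)$ be a small-set expander with $\Phi=n^{-o(1)}$, and let $q\in(0,1]$. Then whp
\begin{enumerate}
\item $\tilde T_{pp}\le\log_{1+2q}n+o(\log n)$,
\item $\displaystyle T_{pp}\le\left(\frac1{\log(1+2q)}-\frac1{\log(1-q)}\right)\log n+o(\log n)$.
\end{enumerate}
In particular, $T_{pp}\le\log_3n+o(\log n)$ for $q=1$.
\end{theorem}

Both bounds are attained, and neither hypothesis can be dropped; see Subsection~\ref{sec:sharp}. The theorem applies to damaged expanders as follows.

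\begin{corollary}\label{cor:sub}
Let $(G_n)$ be an expander sequence or, more generally, any sequence of connected graphs whose normalised adjacency matrices have second largest eigenvalue at most $o(1)$. Fix $\theta>0$ and let $H_n$ be a $\theta$-subgraph of $G_n$. Then $(H_n)$ is a small-set expander, and $\Phi(H_n)=\Omega(1)$ if $\theta>1/2$. Hence the bounds of Theorem~\ref{thm:main} hold for all $\theta>1/2$, and for smaller $\theta$ whenever $\Phi(H_n)=n^{-o(1)}$.
\end{corollary}

This proves the conjecture and removes the density assumption from both statements in Theorem~\ref{thm:DPR}(b). It also covers adversaries that delete, say, $99\%$ of the edges at each vertex.

Next we determine the runtime itself. Let $M$ be the symmetric $V\times V$ matrix with
\[
M_{uv}=\frac1{d(u)}+\frac1{d(v)}\quad\text{if $uv$ is an edge},\qquad M_{uv}=0\quad\text{otherwise}.
\]
Let $\mu$ be its largest eigenvalue, and define
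\[
\rho=1+q\mu,\qquad r(u)=(1-q)\prod_{v\in N(u)}\Big(1-\frac q{d(v)}\Big),\qquad \tau=\min\Big\{t\in\mathbb N,\ t\ge1:\sum_{u\in V}r(u)^t\le1\Big\}.
\]
Thus $r(u)$ is the probability that $u$ takes part in no successful call in a given round.

\begin{theorem}\label{thm:exact}
Let $(H_n)$ be a small-set expander with $d_{\max}=O(d_{\min})$, and let $q\in(0,1]$.
\begin{enumerate}
\item If $\Phi=n^{-o(1)}$, then whp
\[
\tilde T_{pp}=\log_\rho n+o(\log n)\qquad\text{and}\qquad T_{pp}=\log_\rho n+\tau+o(\log n).
\]
\item If $\Phi\le n^{-\beta}$ and $0<\beta'<\beta$ are constants, then for a suitable initially informed vertex whp $\tilde T_{pp}\ge(1+\beta')\log_\rho n$.
\end{enumerate}
\end{theorem}

So the condition on $\Phi$ is exactly what is needed for the formula to hold from every starting vertex. Part (a) covers every graph that occurs in Theorem~\ref{thm:DPR}, dense or not. The Rayleigh quotient of the vector $\sqrt d$ gives
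\begin{equation}\label{eq:mu}
\mu\ge2+\frac2m\sum_{uv\in E}\frac{\big(\sqrt{d(u)}-\sqrt{d(v)}\big)^2}{\sqrt{d(u)d(v)}}\ge2 .
\end{equation}
Hence, if the degrees differ by a constant factor along a constant fraction of the edges, $\tilde T_{pp}$ has a strictly smaller leading constant than on $K_n$. For unbounded degree ratios we have the upper bounds of Theorem~\ref{thm:main}, but no formula.

Our last result identifies the best that the adversary can do. It is the same on every expander sequence.

\begin{theorem}\label{thm:worst}
Let $(G_n)$ be an expander sequence, $1/2<\theta<1$ and $q\in(0,1]$. On every sequence of $\theta$-subgraphs, whp
\begin{enumerate}
\item $\displaystyle T_{pp}\le\left(\frac1{\log(1+2q)}+\frac1{\theta q-\log(1-q)}\right)\log n+o(\log n)$,
\item $\displaystyle T_{push}\le\left(\frac1{\log(1+q)}+\frac1{\theta q}\right)\log n+o(\log n)$.
\end{enumerate}
There are $\theta$-subgraphs, missing only an $o(1)$ fraction of the edges of $G_n$, on which both bounds hold with equality.
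\end{theorem}

A comparison with \eqref{eq:Kn} shows that \pushpull can be slowed down by $\Omega(\log n)$ rounds if and only if $q<1$. The delays guaranteed by \cite[Theorem 1.6]{DPR} are $(1-\theta)(1/(8q)-q^3/5)\log n$ for \pushpull, which is positive only for $q^4<5/8$, and $(1-\theta)(\log n)/(2q)$ for \push.

\paragraph{Outline}
Section~\ref{sec:tools} reduces all upper bounds to finding a large set of vertices from which the rumour grows quickly. We find such sets and prove Theorem~\ref{thm:main} in Subsection~\ref{sec:main}. Subsections~\ref{sec:sub}--\ref{sec:worst} contain the remaining proofs, and Subsection~\ref{sec:sharp} the examples.

\paragraph{Further Notation}
We drop the index $n$, which may range over any infinite set of integers; so we can pass to subsequences. Note that $n\le m\le n^2$. The protocol is \pushpull unless we say otherwise. If the set $A$ is informed initially, $I_t^A$ is the informed set after $t$ rounds and $U_t^A=V\setminus I_t^A$. We write $I_t^v$ if $A=\{v\}$, omit superscripts that are clear, and round non-integer times down. For $w:V\to\mathbb R$ we put $w(S)=\sum_{v\in S}w(v)$ and $w_+=\max\{w,0\}$. Inequalities between vectors are entrywise, $\|\cdot\|$ is the Euclidean norm or its operator norm, and $M[S]$ is the principal submatrix on $S$. Logarithms without a base are natural. ``Whp $X\le a+o(\log n)$'' means that $\P[X\le a+\delta\log n]\to1$ for every fixed $\delta>0$, and similarly for lower bounds.

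\section{Tools \& Techniques}\label{sec:tools}

\paragraph{Reversal and single rounds.}
The first lemma is the well-known symmetry of \pushpull, see \cite{CLP}.

\begin{lemma}\label{lem:rev}
For all $A,B\subseteq V$ and $t\ge0$ we have $\P[I_t^A\cap B=\emptyset]=\P[I_t^B\cap A=\emptyset]$.
\end{lemma}
\begin{proof}
The set $I_t^A$ meets $B$ if and only if there are $v_0,\dots,v_t$ with $v_0\in A$, $v_t\in B$ such that for each $i$ the vertices $v_{i-1},v_i$ are equal or joined by a successful call in round $i$. Reverse the order of the rounds.
\end{proof}

The next one is also standard, compare \cite{DK,ORSS}.

\begin{lemma}\label{lem:round}
Let $S\subseteq V$ and $y_u=q\sum_{v\in S}M_{uv}$. For $u\notin S$ let $\chi_u$ indicate that a successful call joins $u$ to $S$ in a given round. Then $1-e^{-y_u}\le\E\chi_u\le y_u$, and the $\chi_u$ have pairwise non-positive covariances.
\end{lemma}
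\begin{proof}
We have
\[
\P[\chi_u=0]=\Big(1-q\frac{|N(u)\cap S|}{d(u)}\Big)\prod_{v\in N(u)\cap S}\Big(1-\frac q{d(v)}\Big)\in[1-y_u,e^{-y_u}].
\]
In the corresponding product for $\P[\chi_u=\chi_{u'}=0]$, a common neighbour $v\in S$ contributes $1-2q/d(v)\le(1-q/d(v))^2$, and all other factors are unchanged.
\end{proof}

With $\Gamma=\mathrm{Id}+qM$, the upper bound and induction on $t$ give
\begin{equation}\label{eq:first}
\E\,w(I_t^v)\le(\Gamma^tw)(v)\qquad\text{for all }w\ge0.
\end{equation}
If $Y$ is a sum of indicators with non-positive covariances and weights in $[0,a]$, then $\Var Y\le a\E Y$. So the inequalities of Chebyshev and Paley--Zygmund yield
\begin{equation}\label{eq:second}
\P[Y\le(1-\xi)\E Y]\le\frac a{\xi^2\E Y}\qquad\text{and}\qquad\P[Y\ge\E Y/2]\ge\frac{\E Y}{4(a+\E Y)} .
\end{equation}
We also use the Schur test: for a non-negative matrix $F$, the number $\|F\|^2$ is at most the largest row sum times the largest column sum.

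\paragraph{Escaping from small sets.}
For the rest of this section $H$ is a small-set expander. We first show that once the uninformed set has small volume, each of its vertices is informed almost as quickly as if all its neighbours knew the rumour and it relied on its own calls.

\begin{lemma}\label{lem:escape}
For every $\delta\in(0,1)$ there is $\gamma>0$ such that the following holds for large $n$. If $\vol(V\setminus A)\le\gamma m$ and $1\le|S|\le1+\delta d_{\min}/3$, then for all integers $t\ge0$
\[
\P[S\subseteq U_t^A]\le\big(n^\delta(1-q+\delta)^t\big)^{|S|}.
\]
\end{lemma}
\begin{proof}
Put $z=\delta/3$, $\eta=z^{1+2/\delta}$, $\gamma=\gamma(\eta)$ and $k=|S|$. Let $B_0=V\setminus A$; we may assume $S\subseteq B_0$. Define
\[
B_{i+1}=\{v\in B_i:|N(v)\cap B_i|>z\,d(v)\}.
\]
Then $z\vol(B_{i+1})\le e(B_i,B_i)\le\eta\vol(B_i)$, so $\vol(B_i)\le z^{2i/\delta}n^2$. If $h$ is the last index with $B_h\ne\emptyset$, it follows that $z^{-h}\le n^\delta$. The \emph{level} of $v$ is the least $i$ with $v\notin B_i$. It is at most $h+1$, and it is $0$ exactly on $A$. A vertex $v$ of positive level has at least $(1-z)d(v)$ neighbours of lower level.

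By Lemma~\ref{lem:rev} we have to bound $\P[I_t^S\subseteq B_0]$. Put a token on each vertex of $S$. In each round treat the tokens one at a time: a token at $x$ moves to $y$ if $x$ successfully calls $y$, the level of $y$ is lower than that of $x$, and $y$ carries no token at that moment. Stop when a token reaches $A$. The tokens always sit on distinct informed vertices, so each attempt inspects a new call. As $k-1\le zd_{\min}$, each attempt results in a move with conditional probability at least $p=q(1-2z)$.

If $I_t^S\subseteq B_0$, then $kt$ attempts are made and at most $kh$ of them are moves. By Markov's inequality for $z^{\mathrm{Bin}(kt,p)}$, the probability of this is at most
\[
\P[\mathrm{Bin}(kt,p)\le kh]\le z^{-kh}(1-p+pz)^{kt}\le\big(n^\delta(1-q+\delta)^t\big)^k.\qedhere
\]
\end{proof}

Applying the lemma with $q\delta/10$ in place of $\delta$, we obtain for every $\delta\in(0,1)$ constants $\gamma,c>0$ such that, for large $n$,
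\begin{equation}\label{eq:escape}
\P[S\subseteq U_t^A]\le n^{-c|S|}\qquad\text{if }\vol(V\setminus A)\le\gamma m,\quad t\ge\delta\log n,\quad|S|\le1+cd_{\min}.
\end{equation}

\paragraph{Crossing bottlenecks.}
Progress is measured here by the size of the cut around the informed set, as in \cite{CGLP,DPR}. Small-set expansion forces this cut to change geometrically, so the cost of a bottleneck is only logarithmic in $1/\Phi$.

\begin{lemma}\label{lem:cross}
Suppose that $\Phi=n^{-o(1)}$, and fix $\gamma,\delta>0$. Uniformly over all $A$ with $\vol(A)\ge\gamma m$, whp $\vol(U^A_{\delta\log n})\le\gamma m$.
\end{lemma}
\begin{proof}
Consider a round that starts with informed set $I$ and uninformed set $U$, both of volume at least $\gamma m$. Then $x=e(I,U)\ge x_0:=\Phi\gamma m$, and $x_0\ge2m^{2/3}$ for large $n$. Put $c=q/16$, and call the round \emph{productive} if it increases the informed volume by at least $cx$. We claim that this happens with probability at least $c$.

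Call a vertex \emph{heavy} if its degree exceeds $x$, and \emph{light} otherwise. At most $(m/x)^2\le x/8$ edges have two heavy ends. Suppose first that at least $x/3$ cut edges have a light end in $U$. Let $Y$ be the volume of the light vertices of $U$ that successfully call into $I$. Then $\E Y\ge qx/3$, and \eqref{eq:second} with $a=x$ gives $\P[Y\ge qx/6]\ge q/16$. Otherwise at least $x/3$ cut edges join a light vertex of $I$ to a heavy vertex of $U$. Then a heavy vertex becomes informed with probability at least $1-e^{-q/3}\ge c$. This proves the claim.

We now bound the number of productive rounds deterministically. Cover $[0,m]$ by $O(1)$ intervals of length $\gamma(1/2)m$. Fix one of them, and let $A_1\subset\dots\subset A_L$ be the informed sets at the start of those productive rounds that begin with a volume in this interval. Let $x_i=e(A_i,V\setminus A_i)$. For $i<j$, every edge leaving $A_j\setminus A_i$ is counted by $x_i$ or by $x_j$. So small-set expansion gives
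\[
x_i+x_j\ge\tfrac12\vol(A_j\setminus A_i).
\]
Choose $\ell$ with $x_\ell$ minimal and put $z_i=|\vol(A_i)-\vol(A_\ell)|$. Then $x_i\ge z_i/4$ for all $i$. Since $\vol(A_{i+1})\ge\vol(A_i)+cx_i$, we get
\[
z_{i+1}\ge(1+c/4)z_i\quad(\ell\le i<L),\qquad z_i\ge(1+c/4)z_{i+1}\quad(1\le i<\ell).
\]
Moreover $cx_0\le z_i\le m$ for $i\ne\ell$. Hence $L=O(1+\log(m/x_0))=o(\log n)$.

So there are at most $o(\log n)$ productive rounds in total. By the claim, the expected number of rounds with $\vol(U)\ge\gamma m$ is $o(\log n)$, and Markov's inequality completes the proof.
\end{proof}

\paragraph{Cores.}
We say that $H$ has a \emph{core of delay} $t=t(n)$ if there are a constant $\gamma>0$ and sets $C=C_n$ with $\vol(C)\ge\gamma m$ such that, uniformly in $v\in C$, whp $\vol(I_t^v)\ge\gamma m$.

\begin{proposition}\label{prop:core}
Suppose that $\Phi=n^{-o(1)}$ and that $H$ has a core of delay $t$. Fix $\gamma>0$ and $\delta\in(0,1)$, and let $s=\lceil\delta\log n\rceil$. Then, uniformly in $v\in V$, whp $\vol(U^v_{t+4s})\le\gamma m$ and $|U^v_{t+4s}|\le n/\log n$.
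\end{proposition}
\begin{proof}
We may assume that $\gamma$ is small enough for the core $C$ and for \eqref{eq:escape}. Let $\vol(A)\ge\gamma m$. By Lemma~\ref{lem:cross}, whp $\vol(U_s^A)\le\gamma m$. Given this, each vertex lies in $U_{2s}^A$ with probability at most $n^{-c}$, by \eqref{eq:escape}. It follows that whp $|U_{2s}^A|\le n/\log n$, and that $\P[v\in U_{2s}^A]=o(1)$ uniformly in $v$.

Taking $A=C$ in the last statement and using Lemma~\ref{lem:rev}, we see that whp $I_{2s}^v$ meets $C$. After $t$ more rounds the informed set whp has volume at least $\gamma m$. Now apply the first paragraph with this set as $A$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main} --- irregular degrees do not slow down the growth}\label{sec:main}

We begin with an informal description. As long as collisions can be ignored, the informed set evolves like a branching process with mean matrix $\Gamma$. By the inequality between the arithmetic and geometric means,
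\begin{equation}\label{eq:amgm}
\sqrt{d(u)d(v)}\,M_{uv}\ge2\qquad\text{for every edge }uv.
\end{equation}
Summing over $u\in N(v)$ gives $\Gamma\sqrt d\ge(1+2q)\sqrt d$. So $\sum_{v\in I_t}\sqrt{d(v)}$ should grow by a factor of at least $1+2q$ per round. Lemma~\ref{lem:growth} makes this precise on sets whose degrees are comparable. If there is no suitable set of this kind, many edges join vertices of very different degrees, and Lemma~\ref{lem:steep} shows that the rumour then spreads even faster. Throughout this subsection $H$ is a small-set expander.

\paragraph{Comparable degrees.}
In the next lemma $W$, $D$, $\alpha$ and $g$ may depend on $n$.

\begin{lemma}\label{lem:growth}
Fix $\kappa\ge1$ and $\sigma,\gamma_0>0$. Let $W\subseteq V$ have volume at least $\gamma_0m$ and all its degrees in $[D,\kappa D]$. Suppose that $\alpha\ge1$ and that some $g:V\to[0,1]$ vanishing outside $W$ satisfies
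\[
\langle g,Mg\rangle\ge\alpha\|g\|^2+2\sigma|W|.
\]
Then for every fixed $\delta>0$ there is a core of delay $(1+\delta)\log_{1+q\alpha}n$.
\end{lemma}
\begin{proof}
The entries of $M[W]$ are at most $2/D$, so its row sums are at most $\Lambda=2\kappa$. In particular $\alpha\le\Lambda$.

\emph{Choosing the weights.} Among all $\phi:V\to[0,1]$ vanishing outside $W$, choose one that maximises
\[
\mathcal E(\phi)=\langle\phi,M\phi\rangle-\alpha\|\phi\|^2-\sigma|\supp\phi|.
\]
It exists since $\mathcal E$ is upper semicontinuous on a compact set. Let $C=\supp\phi$. Then $\Lambda|C|\ge\mathcal E(\phi)\ge\mathcal E(g)\ge\sigma|W|$, so $\vol(C)\ge\sigma\gamma_0m/(\kappa\Lambda)$.

Fix $v\in C$. The diagonal of $M$ is zero, so the terms of $\mathcal E$ that involve $x=\phi(v)>0$ add up to $2x(M\phi)(v)-\alpha x^2-\sigma$. Neither decreasing $x$ slightly nor setting it to $0$ increases $\mathcal E$. As $(M\phi)(v)\le\Lambda$, this gives
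\begin{equation}\label{eq:phi}
(M\phi)(v)\ge\alpha\phi(v)\qquad\text{and}\qquad\phi(v)\ge a:=\frac\sigma{2\Lambda}\qquad\text{for all }v\in C.
\end{equation}

\emph{One round.} Fix a small $\xi>0$ and put $J=1+\Lambda/\xi$ and $\eta=\xi qa/(\Lambda J)$. Choose a constant $0<\gamma\le\gamma(\eta)/(\kappa J)$ with $\vol(C)\ge\gamma m$. Start the rumour in $C$, and condition on the first $t$ rounds. Suppose that $\vol(I_t)<\gamma m$. Let $S=I_t\cap C$, and let $y_u,\chi_u$ be as in Lemma~\ref{lem:round}. By \eqref{eq:phi} and the symmetry of $M$,
\[
\sum_{u\in C}\phi(u)y_u\ge q\alpha\phi(S),\qquad\sum_{u\in C}y_u\le\Lambda|S|.
\]
Hence $Z=S\cup\{u\in C:y_u>\xi\}$ has at most $J|S|$ elements, and $\vol(Z)\le\kappa J\vol(S)\le\gamma(\eta)m$. By small-set expansion,
\[
\sum_{u\in Z}\phi(u)y_u\le\frac2D\,e(Z,Z)\le\eta\Lambda|Z|\le\frac{\eta\Lambda J}a\,\phi(S)\le\xi q\alpha\phi(S).
\]
The vertices $u\in C\setminus Z$ are uninformed and satisfy $\E\chi_u\ge1-e^{-y_u}\ge(1-\xi)y_u$. Therefore $Y=\sum_{u\in C\setminus Z}\phi(u)\chi_u$ satisfies
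\begin{equation}\label{eq:Y}
\phi(I_{t+1})\ge\phi(I_t)+Y,\qquad\E Y\ge(1-\xi)^2q\alpha\,\phi(I_t),\qquad\Var Y\le\E Y.
\end{equation}

\emph{Many rounds.} Stop the process once $\vol(I_t)\ge\gamma m$. By \eqref{eq:Y} and the second bound in \eqref{eq:second}, each round increases $\phi(I_t)$ by at least $a$ with probability bounded away from $0$. So whp, within $\sqrt{\log n}$ rounds, either the process stops or $\phi(I_t)\ge\log\log n$.

Let $\rho'=1+(1-\xi)^3q\alpha$. By the first bound in \eqref{eq:second}, a round fails to multiply $\phi(I_t)$ by at least $\rho'$ with probability $O(1/\phi(I_t))$. So the probability that some later round fails before the process stops is at most $\sum_{i\ge0}O\big(1/(\rho'^{\,i}\log\log n)\big)=o(1)$. Since $\phi(I_t)\le n$, whp the process stops within $\sqrt{\log n}+\log_{\rho'}n+2$ rounds. By concavity $\log\rho'\ge(1-\xi)^3\log(1+q\alpha)$, so a small enough $\xi$ proves the lemma.
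\end{proof}

\paragraph{Very different degrees.}
Call an edge \emph{$K$-steep} if the degree of one end is at least $K$ times that of the other. Along steep edges the rumour alternates between pulls by vertices of low degree and pushes to vertices of high degree. This mechanism is familiar from models of social networks \cite{DFF,FPS}.

\begin{lemma}\label{lem:steep}
For all $\beta,\delta\in(0,1)$ there is $K>1$ such that, if $H$ has at least $4\beta m$ edges that are $K$-steep, then it has a core of delay $\delta\log n$.
\end{lemma}
\begin{proof}
Set
\[
b=q\beta,\quad R=e^{10/\delta},\quad K=\max\Big\{\frac{1024}{b^4},\frac{16R}{b^2}\Big\},\quad\eta=\frac{b\beta}{8(R+1)},\quad\gamma=\min\Big\{\frac{\gamma(\eta)}{R+1},2\beta\Big\}.
\]
Turn each steep edge into an \emph{arc} pointing to its end of larger degree. Start with $V^-=V^+=V$. As long as possible, delete from $V^-$ a vertex $v$ that sends fewer than $\beta d(v)$ arcs to $V^+$, or delete from $V^+$ a vertex $u$ that receives fewer than $\beta d(u)$ arcs from $V^-$. This destroys at most $2\beta m$ of the arcs from $V^-$ to $V^+$, so in the end $\vol(V^+)\ge2\beta m$. We show that $V^+$ is a core.

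Let $A=I_t\cap V^+$ and $a=\vol(A)$, and suppose that $0<a\le\gamma m$. We claim that
\begin{equation}\label{eq:double}
\P[\vol(I_{t+2}\cap V^+)\ge Ra\mid I_t]\ge1/2.
\end{equation}

Let $B_0$ consist of the vertices of $V^-$ that successfully call along an arc into $A$ in the first of the two rounds. Then $\E\vol(B_0)\ge ba$, and every possible member of $B_0$ has degree at most $a/K$. By \eqref{eq:second}, $\vol(B_0)\ge ba/2$ with probability at least $1-4/(bK)\ge3/4$. Assume this, and choose $B\subseteq B_0$ with $ba/2\le\vol(B)\le a$. All vertices of $B$ are now informed.

Expose the calls of the vertices of $B$ in the second round one at a time. Let $Z$ be the set of vertices of $V^+$ that the exposed successful calls have reached along arcs. Call $v\in B$ \emph{blocked} if $|N(v)\cap Z|\ge\beta d(v)/2$ when its turn comes. Let $\chi_v$ indicate that $v$ is not blocked and adds a new vertex to $Z$, and let $p_v$ be the conditional probability of this given the earlier calls. If $v$ is not blocked, then $p_v\ge b/2$. From now on $Z$ denotes the final set. It satisfies
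\[
\vol(Z)\ge K\sum_{v\in B}d(v)\chi_v.
\]
The sum of martingale differences $\sum_{v\in B}d(v)(\chi_v-p_v)$ has variance at most $\sum_{v\in B}d(v)^2\le a^2/K$. So it is at least $-b^2a/16$ with probability at least $1-256/(b^4K)\ge3/4$.

Suppose that this happens but $\vol(Z)<Ra$. Then $\vol(B\cup Z)\le(R+1)a\le\gamma(\eta)m$, so the blocked vertices have volume at most
\[
\frac2\beta\,e(B\cup Z,B\cup Z)\le\frac{2\eta(R+1)a}\beta=\frac{ba}4.
\]
Hence $\sum_{v\in B}d(v)p_v\ge b^2a/8$ and $\vol(Z)\ge Kb^2a/16\ge Ra$, a contradiction. This proves \eqref{eq:double}.

Starting from a vertex of $V^+$, at most $\lceil\log_Rn^2\rceil=\lceil(\delta/5)\log n\rceil$ successes in \eqref{eq:double} are needed to reach volume $\gamma m$. Whp they occur within $\lfloor(\delta/2)\log n\rfloor$ pairs of rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\beta\le1/20$. We show that there is a core of delay $(1+\beta)\log_{1+q(2-20\beta)}n$. Take $K$ from Lemma~\ref{lem:steep} with $\delta=1/2$. If there are at least $4\beta m$ steep edges we are done, because $1/2<1/\log3$. Passing to a subsequence, we may assume that there are fewer.

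Let $L=\lceil1/\beta\rceil$. For each $s\in\{0,\dots,L-1\}$, partition $V$ according to the value of $\lfloor(s+\log_Kd(v))/L\rfloor$. The ends of an edge that is not steep are separated for at most one $s$. So for some $s$ at most $4\beta m+m/(2L)\le9\beta m/2$ edges join different classes. One class $W$ of this partition therefore satisfies
\[
e(W,W)\ge(1-9\beta)\vol(W)>\tfrac12\vol(W).
\]
By small-set expansion $\vol(W)>\gamma(1/2)m$. The degrees in $W$ lie in an interval $[D,\kappa D]$ with $\kappa=K^L$. Let $g(v)=\sqrt{d(v)/(\kappa D)}$ on $W$ and $g=0$ elsewhere. Then $\|g\|^2=\vol(W)/(\kappa D)\ge|W|/\kappa$, and \eqref{eq:amgm} gives
\[
\langle g,Mg\rangle\ge\frac{2e(W,W)}{\kappa D}\ge(2-18\beta)\|g\|^2\ge(2-20\beta)\|g\|^2+\frac{2\beta}\kappa|W|.
\]
Lemma~\ref{lem:growth} provides the required core. Since $\beta$ is arbitrary, Proposition~\ref{prop:core} yields (a).

For (b), fix $0<\delta<q$ and take $\gamma$ from Lemma~\ref{lem:escape}. By Proposition~\ref{prop:core}, whp the uninformed volume is at most $\gamma m$ after $\log_{1+2q}n+o(\log n)$ rounds. After a further
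\begin{equation}\label{eq:last}
s=\left\lceil\frac{(1+2\delta)\log n}{-\log(1-q+\delta)}\right\rceil
\end{equation}
rounds, the expected number of uninformed vertices is at most $n^{1+\delta}(1-q+\delta)^s\le n^{-\delta}$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:sub} --- edge deletions preserve small-set expansion}\label{sec:sub}

Let $A_G$ be the adjacency matrix of $G$, let $D_G$ be the diagonal matrix of its degrees, and let $\nu$ be the positive part of the second largest eigenvalue of $D_G^{-1/2}A_GD_G^{-1/2}$. For an expander sequence, all $f$ orthogonal to the top eigenvector of $A_G$ satisfy $\langle f,A_Gf\rangle\le o(d_{\max})\|f\|^2\le o(1)\langle f,D_Gf\rangle$. So $\nu=o(1)$ by the Courant--Fischer theorem.

Let $S\subseteq V$ and $x=\vol_G(S)/\vol_G(V)$. Splitting $D_G^{1/2}\one_S$ into a multiple of the top eigenvector $D_G^{1/2}\one$ and an orthogonal part gives the usual mixing bound
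\[
e_H(S,S)\le e_G(S,S)\le\big(x+\nu(1-x)\big)\vol_G(S).
\]
If $\vol_H(S)\le\gamma\vol_H(V)$, then $x\le\gamma/\theta$, so $e_H(S,S)\le\theta^{-1}(\gamma/\theta+\nu)\vol_H(S)$. Thus $H$ is a small-set expander.

Every cut has a side $S$ with $x\le1/2$, and for this side
\[
e_H(S,V\setminus S)=\vol_H(S)-e_H(S,S)\ge\Big(\theta-\frac{1+\nu}2\Big)\vol_G(S).
\]
As $\vol_G(S)\ge\min\{\vol_H(S),\vol_H(V\setminus S)\}$, we conclude that
\begin{equation}\label{eq:cond}
\Phi(H)\ge\theta-\frac{1+\nu}2 .
\end{equation}
This is $\Omega(1)$ if $\theta>1/2$.\qed

\subsection{Proof of Theorem \ref{thm:exact} --- an eigenvalue determines the runtime}\label{sec:exact}

Let $D=d_{\min}$, fix $\kappa$ with $d_{\max}\le\kappa D$, and put $\Lambda=2\kappa$. The row sums of $M$ are at most $\Lambda$, so $2\le\mu=\|M\|\le\Lambda$. Definition~\ref{def:sse}, applied to the two ends of an edge, shows that $D\to\infty$. Also $\tau=O(\log n)$, because $r(u)\le1-q$.

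\paragraph{Powers of $M$.}
We first show that $M$ flattens every non-negative vector quickly. The argument is in the spirit of spectral profile bounds for Markov chains \cite{GMT}.

\begin{lemma}\label{lem:flat}
For every $\zeta>0$ there is $c>0$ such that, for large $n$, all $x\ge0$ with $\|x\|\le\sqrt n$ and all $j\ge0$,
\[
\big\|(M^jx-c\Lambda^j\one)_+\big\|\le\zeta^j\sqrt n.
\]
\end{lemma}
\begin{proof}
Let $\eta=(\zeta/(2\Lambda))^2$. We claim that $\|M[S]\|\le\zeta$ whenever $|S|\le\gamma(\eta)n/\kappa$, and use an orientation argument as in \cite{Hayes}. Such a set has volume at most $\gamma(\eta)m$. So each non-empty $S'\subseteq S$ contains a vertex with at most $\eta\kappa D$ neighbours in $S'$, and we can order $S$ so that each vertex has at most $\eta\kappa D$ later neighbours. Then $M[S]=F+F^{\top}$, where $F$ is upper triangular with row sums at most $\eta\Lambda$ and column sums at most $\Lambda$. The Schur test gives $\|M[S]\|\le2\Lambda\sqrt\eta=\zeta$.

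Choose $c$ with $2/c^2\le\gamma(\eta)/\kappa$, and put $z_j=(M^jx-c\Lambda^j\one)_+$. Since $\|M^jx\|\le\Lambda^j\sqrt n$, the support of $z_j$ has at most $n/c^2$ elements. Applying $M$ to $M^jx\le z_j+c\Lambda^j\one$ gives $z_{j+1}\le Mz_j$. With $S=\supp z_j\cup\supp z_{j+1}$ we obtain $\|z_{j+1}\|\le\|M[S]\|\,\|z_j\|\le\zeta\|z_j\|$. Finally $\|z_0\|\le\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:moment}
Fix $\eps\in(0,1)$. For large $n$, all $w:V\to[0,1]$, all $v\in V$ and all integers $t\ge0$,
\[
(\Gamma^tw)(v)\le n^\eps\Big(e^{\eps t}+\rho^t\,\frac{w(V)}n\Big).
\]
\end{lemma}
\begin{proof}
Choose $\zeta$ with $\log(1/\zeta)=(2/\eps)\log(\Lambda/\eps)$, take $c$ from Lemma~\ref{lem:flat}, and let $j=\lceil\log n/(2\log(1/\zeta))\rceil$. Then $\zeta^j\sqrt n\le1$, and $(c+1)^2(\Lambda/\eps)^{2j}\le n^\eps$ for large $n$.

By Lemma~\ref{lem:flat}, all entries of $M^jx$ are at most $(c+1)\Lambda^j$ if $x\ge0$ and $\|x\|\le\sqrt n$. Take $x=\sqrt n\,M^j\one_{\{u\}}/\|M^j\one_{\{u\}}\|$ and look at the entry $u$. This gives $\|M^j\one_{\{u\}}\|\le(c+1)\Lambda^j/\sqrt n\le n^{(\eps-1)/2}$ for every $u$. So for $k\ge2j$,
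\[
(M^k)_{uv}=\langle M^j\one_{\{u\}},M^{k-2j}M^j\one_{\{v\}}\rangle\le n^{\eps-1}\mu^k,
\]
and hence $(M^kw)(v)\le n^\eps\mu^kw(V)/n$. For $k<2j$ we have $(M^kw)(v)\le\Lambda^k\le n^\eps\eps^k$. Insert these bounds into $\Gamma^t=\sum_k\binom tkq^kM^k$.
\end{proof}

\paragraph{Almost all vertices.}
We now prove (a), so let $\Phi=n^{-o(1)}$. Fix $\delta\in(0,1)$. Let $f\ge0$ satisfy $Mf=\mu f$ and $\|f\|^2=n$. Apply Lemma~\ref{lem:flat} with $\zeta=\delta/(4\Lambda)$ and $j=1$. The truncation $f'=\min\{f,c\Lambda\}$ satisfies $\|f-f'\|\le\|(\mu f-c\Lambda\one)_+\|\le\zeta\sqrt n$. Therefore
\[
\langle f',Mf'\rangle=\mu n-\langle f-f',M(f+f')\rangle\ge\mu n-2\Lambda\zeta n\ge(\mu-\delta)\|f'\|^2+\delta n/2.
\]
Lemma~\ref{lem:growth} with $W=V$, $g=f'/(c\Lambda)$ and $\alpha=\mu-\delta$ gives a core of delay $(1+O(\delta))\log_\rho n$. By Proposition~\ref{prop:core}, for every fixed $\gamma>0$,
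\begin{equation}\label{eq:up}
\text{whp, after $\log_\rho n+o(\log n)$ rounds, }\vol(U)\le\gamma m\text{ and }|U|\le n/\log n.
\end{equation}
Conversely, let $t_0=\lfloor(1-\delta)\log_\rho n\rfloor$. By \eqref{eq:first} and Lemma~\ref{lem:moment}, for every fixed $\eps\in(0,1)$ and all $w:V\to[0,1]$,
\begin{equation}\label{eq:low}
\E\,w(I_{t_0})\le n^\eps\big(e^{\eps t_0}+n^{-\delta}w(V)\big).
\end{equation}
With $w=\one$ and small $\eps$ we get $\E|I_{t_0}|=o(n)$. This proves the formula for $\tilde T_{pp}$.

If $q=1$, then $\tau=1$, and the formula for $T_{pp}$ follows from \eqref{eq:up} and Lemma~\ref{lem:escape}, as in \eqref{eq:last}. So assume that $q<1$.

\paragraph{The last vertices: upper bound.}
Fix $\delta\in(0,1)$ and $\xi>0$, and put $s=\lceil\delta\log n\rceil$. Take $\gamma,c$ from \eqref{eq:escape} and let $k=\lceil2/c\rceil$. By \eqref{eq:up} we may start from a state with $\vol(U)\le\gamma m$. Let $X_u$ be the number of uninformed neighbours of $u$ after $s$ more rounds. As $D\to\infty$, the bound \eqref{eq:escape} applies to sets of size $k$. Hence $\E\binom{X_u}k\le\binom{d(u)}kn^{-2}$, and
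\[
\P[X_u>\xi d(u)]\le n^{-2}\binom{d(u)}k\Big/\binom{\lceil\xi d(u)\rceil}k=O(n^{-2}).
\]
So whp $X_u\le\xi d(u)$ for all $u$. From then on, in each round an uninformed vertex $u$ stays uninformed with conditional probability at most
\[
r(u)\cdot\frac{1-q+\xi}{1-q}\Big(1-\frac1D\Big)^{-\xi\kappa D}\le r(u)e^{c'\xi},\qquad\text{where }c'=\frac1{1-q}+2\kappa.
\]
After another $\tau+s$ rounds, the expected number of uninformed vertices is at most
\[
e^{c'\xi(\tau+s)}\sum_ur(u)^{\tau+s}\le e^{c'\xi(\tau+s)}(1-q)^s.
\]
This is $o(1)$ if $\xi$ is small enough in terms of $\delta$, $q$ and $\kappa$. Thus whp $T_{pp}\le\log_\rho n+\tau+o(\log n)$.

\paragraph{The last vertices: lower bound.}
Fix $\delta\in(0,1)$. Since $T_{pp}\ge\tilde T_{pp}$, we may assume that $\tau>\delta\log n+2$. Put $s=\tau-1-\lceil\delta\log n\rceil$ and $w(u)=r(u)^s$. By the minimality of $\tau$,
\[
w(V)\ge(1-q)^{-\delta\log n}\sum_ur(u)^{\tau-1}\ge n^{q\delta}.
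\]
So for small $\eps$ the right side of \eqref{eq:low} is $o(w(V))$, and whp $w(U_{t_0})\ge w(V)/2$.

In each of the next $s$ rounds give every vertex two independent calls. It uses the first if it is informed and the second if it is not, which leaves the law of the process unchanged. Let $E_u$ be the event that during these rounds all second calls made by $u$ fail and no first call to $u$ succeeds. If $u\in U_{t_0}$ and $E_u$ holds, then $u\in U_{t_0+s}$. We have $\P[E_u]=w(u)$, and as in Lemma~\ref{lem:round} the events $E_u$ have pairwise non-positive covariances. Since $w(U_{t_0})\to\infty$, by \eqref{eq:second} whp $E_u$ holds for some $u\in U_{t_0}$. Hence whp $T_{pp}>t_0+s=\log_\rho n+\tau-O(\delta\log n)$, which completes (a).

\paragraph{Bottlenecks.}
For (b), take $A$ with $0<\vol(A)\le m/2$ and $e(A,V\setminus A)\le n^{-\beta}\vol(A)$. By small-set expansion $\vol(A)>\gamma(1/2)m$, so both $A$ and $V\setminus A$ have $\Omega(n)$ vertices. Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_1$ consists of the entries that belong to edges of this cut. The entries of $\Gamma_1$ sum to $O(n^{1-\beta})$.

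We have $\Gamma^t=\Gamma_0^t+\sum_{s<t}\Gamma_0^s\Gamma_1\Gamma^{t-1-s}$, and $\Gamma_0^t$ has no non-zero entries across the cut. For small $\eps$, Lemma~\ref{lem:moment} gives $\Gamma^s\one\le2n^\eps\rho^s\one$ for all $s$. So for $t=\lfloor(1+\beta')\log_\rho n\rfloor$ and $2\eps<\beta-\beta'$, by \eqref{eq:first},
\[
\sum_{v\in A}\E|I_t^v\setminus A|\le\sum_{s<t}\langle\Gamma^s\one,\Gamma_1\Gamma^{t-1-s}\one\rangle=O\big(t\,n^{2\eps}\rho^tn^{1-\beta}\big)=o(n^2).
\]
Thus $\E|I_t^v\setminus A|=o(n)$ for some $v\in A$. Starting from this vertex, whp $\tilde T_{pp}>t$.\qed

\subsection{Proof of Theorem \ref{thm:worst} --- the best strategy of the adversary}\label{sec:worst}

Let $\Delta=d_{\max}(G_n)$. By Corollary~\ref{cor:sub}, Theorem~\ref{thm:exact}(a) applies to every $\theta$-subgraph $H$. In particular $\Delta\to\infty$.

\paragraph{Upper bounds.}
All degrees of $H$ lie between $(\theta-o(1))\Delta$ and $\Delta$, so $r(u)\le(1-q)e^{-\theta q+o(1)}$ for all $u$. Hence
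\begin{equation}\label{eq:tau}
\tau\le\frac{\log n}{\theta q-\log(1-q)}+o(\log n).
\end{equation}
Together with $\mu\ge2$ this proves (a).

For \push, Theorem~\ref{thm:DPR}(a) allows us to start at time $\log_{1+q}n+o(\log n)$ with at most $n/\log n$ uninformed vertices. Uniformly over all sets $U$ of at most this size, $e(U,U)=o(\Delta|U|)$. If $U$ is the uninformed set, then $u\in U$ stays uninformed in the next round with probability at most
\[
\exp\Big(-\frac{q|N(u)\setminus U|}\Delta\Big)\le e^{-\theta q+o(1)}\Big(1+\frac{2|N(u)\cap U|}\Delta\Big).
\]
So each round multiplies the expected number of uninformed vertices by at most $e^{-\theta q+o(1)}$, and Markov's inequality gives (b).

\paragraph{The construction.}
There is a set $X$ of $n^{1-o(1)}$ vertices in which every vertex of $G_n$ has $o(\Delta)$ neighbours. If $\Delta\le\log^3n$, take a maximal set with pairwise distances at least $3$. Otherwise include each vertex independently with probability $1/\log n$ and use Chernoff's bound. Double counting shows that $|X|=o(n)$.

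For each $x\in X$ delete $\lfloor(1-\theta)d_G(x)\rfloor$ edges between $x$ and $V\setminus X$. Vertices outside $X$ lose only $o(\Delta)$ edges. So the result $H$ is a $\theta$-subgraph that misses an $o(1)$ fraction of the edges, and
\begin{equation}\label{eq:X}
\prod_{v\in N_H(x)}\Big(1-\frac q{d_H(v)}\Big)=e^{-\theta q+o(1)}\qquad\text{uniformly in }x\in X.
\end{equation}
Since $|X|=n^{1-o(1)}$, equality holds in \eqref{eq:tau}.

Orient each edge that meets $X$ towards an end in $X$. This gives $M=M'+F+F^\top$, where $M'$ contains the edges avoiding $X$ and has row sums at most $2+o(1)$, while $F$ has row sums $o(1)$ and column sums $O(1)$. The Schur test gives $\mu\le2+o(1)$. By Theorem~\ref{thm:exact}(a), the bound in (a) is attained.

For \push we have $\E|I_t|\le(1+q)^t$. So for fixed $\delta>0$, whp half of $X$ is still uninformed at time $(1-\delta)\log_{1+q}n$. By \eqref{eq:X}, a given $x\in X$ receives no successful call from any neighbour during the next $(1-\delta)(\log n)/(\theta q)$ rounds with probability $n^{-1+\delta+o(1)}$. These events have pairwise non-positive covariances. By \eqref{eq:second}, whp one of them holds for an uninformed $x$. So the bound in (b) is attained as well.\qed

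\subsection{Sharpness of Theorem \ref{thm:main} --- the bounds and the hypotheses}\label{sec:sharp}

\paragraph{The bounds.}
The complete graph attains (a). For (b), take a clique on $k=n/2$ vertices and attach one leaf to each of them. A set $S$ containing $j$ clique vertices has $e(S,S)\le j(j+1)$ and $\vol(S)\ge jk$, so this is a small-set expander with $\Phi=\Omega(1)$.

Start the rumour in the clique. Leaves never inform anyone, and the expected number of informed clique vertices after $t$ rounds is at most $(1+2q)^t$. So whp only $o(n)$ leaves are informed at time $(1-\delta)\log_{1+2q}n$. In each round a leaf takes part in no successful call with probability $(1-q)(1-q/k)$, independently for different leaves and rounds. Hence, for $q<1$, whp some leaf stays uninformed for another $-(1-\delta)\log n/\log(1-q)$ rounds.

\paragraph{The conductance.}
Fix $0<\beta<1$ and join two cliques of size $n/2$ by a regular bipartite graph of degree $\lceil n^{1-\beta}\rceil+1$. This is a $(1/2+n^{-\beta})$-subgraph of $K_n$, and so a small-set expander. It is regular, so $\mu=2$, and it has $\Phi=O(n^{-\beta})$. By Theorem~\ref{thm:exact}(b), the bound of Theorem~\ref{thm:main}(a) fails for it. On the other hand, \eqref{eq:cond} with $\nu=0$ shows that the theorem applies to every $(1/2+\eps_n)$-subgraph of $K_n$ with $\eps_n=n^{-o(1)}$. Thus on $K_n$ the adversary may be allowed a fraction $1/2-n^{-o(1)}$ of the edges at each vertex, but not $1/2-n^{-\beta}$ for any fixed $\beta>0$.

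\paragraph{Small-set expansion.}
This hypothesis cannot be replaced by constant conductance, even for regular graphs of growing degree. Take a cubic graph on $n'$ vertices with spectral gap bounded away from $0$. Replace each vertex by an independent set of size $\lceil\log n'\rceil$ and each edge by a complete bipartite graph. The normalised spectral gap stays bounded away from $0$, so $\Phi=\Omega(1)$. But from any vertex, all but $o(n)$ vertices are at distance at least $(1-o(1))\log_2n$. So for $q=1$ the time $\tilde T_{pp}$ exceeds $\log_3n$ by $\Omega(\log n)$.

\end{document}
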